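\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Ulrich bundles of spinor rank]{Ulrich bundles of spinor rank on\\ intersections of any number of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinor bundle on an $n$-dimensional quadric has rank $2^s$, where $s=\lfloor (n-1)/2\rfloor$. We show that for every $c$ there are smooth $n$-dimensional complete intersections of $c$ quadrics with an Ulrich bundle of this same rank. They include all the diagonal intersections with Vandermonde coefficients. We give two constructions, one by finite covers and one by Clifford modules. When $\binom{c+s-1}{s}$ is odd, we deduce that the ranks of Ulrich bundles on these varieties are exactly the positive multiples of $2^s$. The first construction also gives smooth intersections of any number of hypersurfaces of degree $d$ with an Ulrich bundle of rank $d^s$.
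\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. On a projective space, Horrocks' theorem leaves only sums of line bundles among the bundles without intermediate cohomology, which are called \emph{ACM bundles}. On a smooth quadric of dimension $n$ the spinor bundles appear as well \cite{BEH}. Their rank is $2^s$, where throughout the paper
\[
s=\Big\lfloor \frac{n-1}{2}\Big\rfloor .
\]
Buchweitz, Greuel, and Schreyer conjectured that no smooth hypersurface of dimension $n$ has a nonsplit ACM bundle of smaller rank \cite{BGS}.

Spinor bundles have linear resolutions on the ambient space, so they are \emph{Ulrich bundles}. An Ulrich bundle of rank $r$ on $X$ expresses the $r$-th power of the Chow form of $X$ as a determinant. This led Eisenbud and Schreyer to ask whether such bundles exist, and how small their rank can be \cite{ES03}. Anghel has recently given varieties without Ulrich bundles \cite{Anghel}. Complete intersections always carry them, by Herzog, Ulrich, and Backelin \cite{HUB}. For these the problem is to find the least rank, which is the \emph{Ulrich complexity} $\uc(X)$ of \cite{BES}.

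For two quadrics the answer is known. Cho, Kim, and Lee described the stable Ulrich bundles of every rank on the threefold in $\P^5$ \cite{CKL}. Eisenbud and Schreyer constructed Ulrich bundles of rank $2^s$ in higher dimensions \cite{ES22}, and Jung, Lee, and Moon determined all the ranks \cite{JLM}. The outcome is that $\uc(X)=2^s$, as for a single quadric.

For $c\ge3$ quadrics the recent progress concerns lower bounds. Lopez and Raychaudhury excluded ranks at most $3$ when $n\geq5$ \cite{LR}. Lopez and Takahashi gave an exponential bound for three quadrics \cite{LT}. Dhillon, Ramanathan, and Visscher obtained a divisibility condition for every $c$ \cite{DRV}. None of these bounds exceeds $2^s$ without a genericity assumption on $X$. The classical construction, on the other hand, takes the tensor product of one spinor bundle for each equation, and has rank about $2^{c(n+c)/2}$. It is therefore natural to ask whether more equations force a larger rank.

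We show that they do not. For distinct complex numbers $\lambda_0,\dots,\lambda_{n+c}$, put
\begin{equation}\label{eq:X}
X_c(\lambda)=\Big\{\ \sum_{i=0}^{n+c}\lambda_i^{a}x_i^2=0\quad\text{for } a=0,\dots,c-1\ \Big\}\subset\P^{n+c}.
\end{equation}
This is a smooth complete intersection of dimension $n$. Every smooth quadric and every smooth intersection of two quadrics has this form \cite[Proposition 2.1]{Reid}. Our main theorem is the following.

\begin{thm}[see Theorems \ref{thm:diagonal} and \ref{thm:complexity}]\label{thm:main}
Let $n,c\ge1$.
\begin{enumerate}
\item Every $X_c(\lambda)$ carries an Ulrich bundle of rank $2^s$.
\item If $\binom{c+s-1}{s}$ is odd, or if $n\le6$, then this bundle is stable and $\uc(X_c(\lambda))=2^s$. Moreover, $2^s$ is then the least rank of an Ulrich bundle on any smooth $n$-dimensional complete intersection of $c$ quadrics.
\item If $\binom{c+s-1}{s}$ is odd, the ranks of Ulrich bundles on $X_c(\lambda)$ are exactly the positive multiples of $2^s$.
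\end{enumerate}
\end{thm}

The binomial coefficient is odd precisely when the binary expansions of $c-1$ and $s$ have no digit $1$ in the same position. So the theorem computes the Ulrich complexity in infinitely many dimensions for each $c$, and in infinitely many codimensions for each $n$. The independence of $c$ persists in higher degree.

\begin{thm}[see Theorem \ref{thm:anydegree}]
For all $n,c\geq1$ and $d\geq2$, there is a smooth $n$-dimensional complete intersection of $c$ hypersurfaces of degree $d$ which carries an Ulrich bundle of rank $d^s$.
\end{thm}

The new part of these theorems is the existence. The matching lower bounds are those of \cite{DRV,LR}. We do not determine the Ulrich complexity of a general intersection of three or more quadrics, and we prove nothing new about the conjecture of \cite{BGS}.

Both of our constructions rest on the factorization of a polynomial in $\tau^d$ as $\prod_j w(\zeta^j\tau)$, where $\zeta$ is a primitive $d$-th root of unity. The first one combines it with the cyclic matrices and tensor products familiar from \cite{HUB}. Viewing the Vandermonde equations through polynomials in one variable is classical, and underlies Terasoma's study of these varieties \cite{Terasoma}. The second construction is influenced by the Clifford correspondence of \cite{BEH}, and by the use of a single spinor factorization for two quadrics in \cite{ES22}.

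Section \ref{sec:prelim} collects the facts we need, including the lower bound. In Section \ref{sec:cover} we construct Ulrich bundles from a finite cover and prove the two theorems. In Section \ref{sec:clifford} we give a second proof of Theorem \ref{thm:main}(1), with an explicit linear resolution.

\section{Preliminaries on Ulrich bundles}\label{sec:prelim}

\begin{defi}
Let $X\subset\P^N$ be a smooth projective variety of dimension $n$. A nonzero coherent sheaf $\mathcal E$ on $X$ is \emph{Ulrich} if $H^i(\mathcal E(-j))=0$ for all $i$ and all $1\le j\le n$.
\end{defi}

\begin{prop}[{\cite[Proposition 2.1]{ES03}}]\label{prop:ulrich}
For a nonzero coherent sheaf $\mathcal E$ on $X$, each of the following is equivalent to being Ulrich:
\begin{enumerate}
\item $\pi_*\mathcal E$ is a trivial bundle for some finite linear projection $\pi\colon X\to\P^n$;
\item $\mathcal E$ has a resolution $0\to\mathcal L_{N-n}\to\dots\to\mathcal L_0\to\mathcal E\to0$ in which $\mathcal L_i$ is a sum of copies of $\mathcal O_{\P^N}(-i)$.
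\end{enumerate}
In this case $\mathcal E$ is locally free. If its rank is $r$, then $\pi_*\mathcal E$ has rank $r\deg X$, and $\mathcal L_i$ has rank $\binom{N-n}{i}r\deg X$.
\end{prop}

Ulrich bundles are semistable, and their Jordan--H\"older factors are Ulrich \cite[Theorem 2.9]{CH}. Hence an Ulrich bundle of least rank is stable.

We produce linear resolutions with the following standard lemma.

\begin{lem}\label{lem:acyclic}
Let $K\colon 0\to K_m\to\dots\to K_0\to0$ be a complex of finitely generated free modules over a polynomial ring. If $K_{\mathfrak p}$ is exact for every prime $\mathfrak p$ of height less than $m$, then $H_i(K)=0$ for $i>0$.
\end{lem}

\begin{proof}
Otherwise, localize at a minimal prime of the support of $\bigoplus_{i>0}H_i(K)$. The local ring has depth at least $m$, and the higher homology becomes nonzero of finite length. This contradicts the acyclicity lemma of Peskine and Szpiro \cite[Chapitre I, Lemme 1.8]{PS}.
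\end{proof}

We also use Euler's identity. If $f$ is a monic polynomial with distinct roots, then
\begin{equation}\label{eq:euler}
\sum_{f(\lambda)=0}\frac{g(\lambda)}{f'(\lambda)}=0\qquad\text{whenever }\deg g\le\deg f-2 .
\end{equation}
By Lagrange interpolation, the left side is the coefficient of $g$ in degree $\deg f-1$.

\begin{lem}\label{lem:smooth}
Let $d\geq2$, and let $X^d_c(\lambda)\subset\P^{n+c}$ be defined by \eqref{eq:X} with $x_i^d$ in place of $x_i^2$. Then $X_c^d(\lambda)$ is a smooth complete intersection of dimension $n$, and it contains a linear space of dimension $\lfloor n/d\rfloor$.
\end{lem}

\begin{proof}
Any $c$ columns of the matrix $(\lambda_i^a)$ are independent. Hence a point of $X^d_c(\lambda)$ has more than $c$ nonzero coordinates, and the Jacobian matrix $(d\lambda_i^ax_i^{d-1})$ has rank $c$ there.

Let $f(T)=\prod_{i=0}^{n+c}(T-\lambda_i)$. After rescaling the coordinates, the equations become
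\begin{equation}\label{eq:rescaled}
F_a=\sum_{i=0}^{n+c}\frac{\lambda_i^a}{f'(\lambda_i)}\,x_i^d,\qquad 0\le a\le c-1 .
\end{equation}
If $\deg g\le\lfloor n/d\rfloor$, then $T^ag(T)^d$ has degree at most $n+c-1$. By \eqref{eq:euler}, every $F_a$ vanishes at $(g(\lambda_0),\dots,g(\lambda_{n+c}))$. These vectors form the required linear space.
\end{proof}

The next statement is the case of quadrics of \cite[Theorem 3.3]{DRV}. We include its short proof, which follows the same idea.

\begin{prop}[Dhillon--Ramanathan--Visscher]\label{prop:lower}
Let $\mathcal E$ be an Ulrich bundle of rank $r$ on a smooth $n$-dimensional complete intersection $X$ of $c$ quadrics. Then $2^s$ divides $r\binom{c+s-1}{s}$.
\end{prop}

\begin{proof}
Let $\iota\colon X\to\P^{n+c}$ be the inclusion, $H$ the hyperplane class, and $h=\iota^*H$. Proposition \ref{prop:ulrich} and Grothendieck--Riemann--Roch give
\[
2^cr\,(1-e^{-H})^c=\ch(\iota_*\mathcal E)=\iota_*\Big(\ch(\mathcal E)\Big(\frac{1-e^{-2h}}{2h}\Big)^{c}\Big).
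\]
Since $2s<n$, the Lefschetz theorem shows that $\ch_j(\mathcal E)$ is a rational multiple of $h^j$ for $j\le s$. Also $\iota_*h^j=2^cH^{c+j}$. Thus, in cohomological degrees at most $2s$,
\begin{equation}\label{eq:ch}
\ch(\mathcal E)=r\Big(\frac{2}{1+e^{-h}}\Big)^c=r\Big(1-\frac y2\Big)^{-c},\qquad y=1-e^{-h}.
\end{equation}

The smooth complete intersections of $c$ quadrics in $\P^{n+c}$ form a connected family. So there is a diffeomorphism $X_c(\lambda)\to X$ preserving $h$. By Lemma \ref{lem:smooth} we obtain a continuous map $\P^s\to X$ which pulls $h$ back to the hyperplane class. The Chern character of a topological vector bundle on $\P^s$ is an integral combination of $1,y,\dots,y^s$. The coefficient of $y^s$ in \eqref{eq:ch} is $2^{-s}r\binom{c+s-1}{s}$, so this number is an integer.
\end{proof}

\section{Geometric approach via finite covers}\label{sec:cover}

\subsection{A cover cut out by determinants}

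Let $S=\C[x_0,\dots,x_{n+c}]$ and $d\ge2$. We consider systems of equations
\begin{equation}\label{eq:system}
F_a=\sum_{b=1}^{m}\lambda_b^a\prod_{j\in\Z/d}\ell_{bj},\qquad 0\le a\le c-1,
\end{equation}
where $m\ge c+1$, the numbers $\lambda_1,\dots,\lambda_m$ are distinct, and the $\ell_{bj}\in S$ are linear forms. The variety defined by such a system has a finite cover cut out by $m$ determinants of linear matrices. Only $m-c$ new variables are needed, so the rank of the resulting bundle depends on $m-c$ and not on $c$.

\begin{prop}\label{prop:cover}
Suppose that \eqref{eq:system} defines a smooth complete intersection $X\subset\P^{n+c}$ of dimension $n\geq1$. Then $X$ carries an Ulrich bundle of rank $d^{\,m-c-1}$.
\end{prop}

\begin{proof}
Put $k=m-c-1$ and $R=S/(F_0,\dots,F_{c-1})$. Let $\widetilde S=S[w_0,\dots,w_k]$, with the new variables in degree one. This is a polynomial ring in $n+m+1$ variables. Write
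\[
w(\tau)=\sum_{i=0}^kw_i\tau^i,\qquad \varphi(T)=\prod_{b=1}^m(T-\lambda_b).
\]
Fix a primitive $d$-th root of unity $\zeta$, and numbers $\mu_b$ with $\mu_b^d=\lambda_b$.

We first construct the cover. The product of the $w(\zeta^j\tau)$ is invariant under $\tau\mapsto\zeta\tau$. Hence
\begin{equation}\label{eq:norm}
\prod_{j\in\Z/d}w(\zeta^j\tau)=\nu(\tau^d)
\end{equation}
for a polynomial $\nu(T)$ of degree at most $k$, whose coefficients are forms of degree $d$ in the $w_i$. Let $\mathfrak a\subset\widetilde S$ be the ideal generated by
\[
D_b=\varphi'(\lambda_b)\prod_j\ell_{bj}-\prod_jw(\zeta^j\mu_b)
=\varphi'(\lambda_b)\prod_j\ell_{bj}-\nu(\lambda_b),\qquad 1\le b\le m .
\]
For $a\le c-1$ the polynomial $T^a\nu(T)$ has degree at most $m-2$. So \eqref{eq:euler} gives
\[
\sum_{b=1}^m\frac{\lambda_b^a}{\varphi'(\lambda_b)}\,D_b=F_a ,
\]
and $\widetilde S/\mathfrak a$ is an $R$-algebra.

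Consider a zero of $\mathfrak a$ with $x=0$. There $\nu$ has $m>k$ roots, so $\nu=0$, and then $w=0$ by \eqref{eq:norm}. By the graded Nakayama lemma, $\widetilde S/\mathfrak a$ is finite over $R$. In particular its dimension is at most $n+1$, so $\mathfrak a$ has height at least $m$.

Next we construct a module on the cover. Put $\ell'_{b0}=\varphi'(\lambda_b)\ell_{b0}$, and $\ell'_{bj}=\ell_{bj}$ for $j\neq0$. With bases $(e'_j)$ and $(e_j)$ indexed by $\Z/d$, define
\[
A_b\colon\widetilde S(-1)^d\to\widetilde S^{\,d},\qquad e'_j\mapsto\ell'_{bj}\,e_j-w(\zeta^j\mu_b)\,e_{j+1}.
\]
Then $\det A_b=D_b$. Let $K$ be the tensor product over $\widetilde S$ of the two-term complexes $A_1,\dots,A_m$. It has length $m$, and $K_i$ is a sum of $\binom mi d^m$ copies of $\widetilde S(-i)$.

At a prime not containing $\mathfrak a$, some $A_b$ is invertible and $K$ is exact. By Lemma \ref{lem:acyclic}, $K$ is a resolution of
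\[
M=\coker A_1\otimes\dots\otimes\coker A_m .
\]
Therefore $M$ has depth at least $n+1$, and its Hilbert series is
\[
\frac{d^m(1-t)^m}{(1-t)^{n+m+1}}=\frac{d^m}{(1-t)^{n+1}} .
\]
Since $D_b$ annihilates $\coker A_b$, the ideal $\mathfrak a$ annihilates $M$. So $M$ is a finitely generated graded $R$-module. It is maximal Cohen--Macaulay, because depth is unchanged under a finite ring map.

Let $R'\subset R$ be a Noether normalization generated by $n+1$ linear forms. Then $M$ is a free $R'$-module, and its Hilbert series shows that it has a basis in degree $0$.

Finally we split $M$. Give $x_i$ weight $0$, $w_i$ weight $1$, and both $e_j$ and $e'_j$ weight $-j$, all in $\Z/d$. Each $A_b$ preserves weights. Hence $M$ is the direct sum of its $d$ weight spaces, which are graded $R$-submodules. The degree $0$ part of $M$ has the basis $e_{j_1}\otimes\dots\otimes e_{j_m}$, and exactly $d^{m-1}$ of these vectors have weight $0$. So the summand of weight $0$ is isomorphic to $(R')^{\oplus d^{m-1}}$ as a graded $R'$-module. By Proposition \ref{prop:ulrich}(1), the associated sheaf on $X$ is an Ulrich bundle. Its rank is $d^{m-1}/\deg X=d^{m-c-1}$.
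\end{proof}

\subsection{Diagonal complete intersections}

To apply Proposition \ref{prop:cover}, we write the diagonal equations with few products. The linear space of Lemma \ref{lem:smooth} does this for all the equations at once.

\begin{thm}\label{thm:diagonal}
For all $n,c\ge1$ and $d\ge2$, the variety $X^d_c(\lambda)$ carries an Ulrich bundle of rank $d^{\,n-1-\lfloor n/d\rfloor}$. In particular, $X_c(\lambda)$ carries an Ulrich bundle of rank $2^s$.
\end{thm}

\begin{proof}
We use the equations \eqref{eq:rescaled}. Put $e=\lfloor n/d\rfloor$. Let $g_x(T)$ be the polynomial of degree at most $e$ with $g_x(\lambda_i)=x_i$ for $0\le i\le e$. Its coefficients are linear forms in $x_0,\dots,x_e$. By \eqref{eq:euler},
\[
\sum_{i=0}^{n+c}\frac{\lambda_i^a}{f'(\lambda_i)}\,g_x(\lambda_i)^d=0\qquad\text{for }0\le a\le c-1 .
\]
Subtracting this from $F_a$ cancels the terms with $i\le e$, and leaves
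\begin{equation}\label{eq:products}
F_a=\sum_{i=e+1}^{n+c}\frac{\lambda_i^a}{f'(\lambda_i)}\prod_{j\in\Z/d}\big(x_i-\zeta^jg_x(\lambda_i)\big).
\end{equation}
This is a system of the form \eqref{eq:system} with $m=n+c-e\geq c+1$. Proposition \ref{prop:cover} gives an Ulrich bundle of rank $d^{n-1-e}$. For $d=2$ we have $n-1-e=s$.
\end{proof}

\begin{thm}\label{thm:complexity}
Let $u(n,c)$ be the least value of $\uc(X)$ among the smooth $n$-dimensional complete intersections $X$ of $c$ quadrics. Let $2^v$ be the largest power of $2$ dividing $\binom{c+s-1}{s}$. Then for every $\lambda$,
\[
2^{s-v}\le u(n,c)\le\uc(X_c(\lambda))\le2^s .
\]
If $v=0$ or $n\le6$, then $u(n,c)=\uc(X_c(\lambda))=2^s$, and every Ulrich bundle of rank $2^s$ on $X_c(\lambda)$ is stable. If $v=0$, the ranks of Ulrich bundles on $X_c(\lambda)$ are exactly the positive multiples of $2^s$.
\end{thm}

\begin{proof}
The inequalities follow from Proposition \ref{prop:lower} and Theorem \ref{thm:diagonal}. If $v=0$, every Ulrich rank is divisible by $2^s$, and direct sums give all the multiples.

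Suppose that $n\le6$. For $n\le2$ we have $2^s=1$. For $n=3,4$ we have $2^s=2$, and every line bundle on $X$ is some $\mathcal O_X(j)$ by the Lefschetz theorem. None of these has $h^0(\mathcal O_X(j-1))=0$ and $h^0(\mathcal O_X(j))=2^c$, so none is Ulrich. For $n=5,6$ we have $2^s=4$. By \cite[Theorem 2]{LR}, a smooth complete intersection of dimension at least $5$, with all degrees at least $2$, has no Ulrich bundle of rank at most $3$.

In all these cases $2^s$ is the least rank, which gives the stability.
\end{proof}

For three quadrics, $v=0$ exactly when $n\equiv1,2,3,4\pmod 8$. For instance, the ninefold $X_3(\lambda)\subset\P^{12}$ has Ulrich bundles precisely in the ranks $16,32,48,\dots$. The same is true of the ninefold $X_c(\lambda)$ whenever $c\equiv1,2,3,4\pmod 8$.

\subsection{Complete intersections of higher degree}

For $d\geq3$, general linear forms in \eqref{eq:system} can give a smaller rank than Theorem \ref{thm:diagonal}.

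\begin{thm}\label{thm:anydegree}
Let $n,c\geq1$, $d\geq2$, and $m=s+c+1$. For general linear forms $\ell_{bj}$ on $\P^{n+c}$, the system \eqref{eq:system} defines a smooth complete intersection of dimension $n$. It carries an Ulrich bundle of rank $d^s$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:cover}, only the first assertion needs proof. Take independent variables $u_{bj}$, put $z_b=\prod_ju_{bj}$, and let $Z\subset\P^{dm-1}$ be defined by $\sum_b\lambda_b^az_b=0$ for $0\le a\le c-1$. Let $\Sigma\subset Z$ be the locus where the differentials of these $c$ equations are dependent.

The $z_b$ involve disjoint sets of variables, and any $c$ columns of $(\lambda_b^a)$ are independent. So at a point of $\Sigma$, at most $c-1$ of the $z_b$ have nonzero differential. For each of the other indices $b$, two of the $u_{bj}$ vanish. There are at least $m-c+1=s+2$ such indices. In particular at most $c-1$ of the $z_b$ are nonzero, and the equations of $Z$ then force every $z_b$ to vanish. Hence $\Sigma$ lies in a finite union of coordinate subspaces of codimension
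\[
2(s+2)+(c-1)=2s+c+3>n+c .
\]

We have $dm-1\geq2s+2c+1\geq n+c$. A general linear subspace $\P^{n+c}\subset\P^{dm-1}$ misses $\Sigma$. By Bertini's theorem it meets $Z$ in a smooth variety of dimension $n$. We take for $\ell_{bj}$ the restriction of $u_{bj}$.
\end{proof}

\section{Clifford algebra approach}\label{sec:clifford}

We return to quadrics. The second construction explains why the rank is that of a spinor bundle: the fibers are half-spin modules of a quadratic space of dimension $2s+2$.

\subsection{Linear resolutions via Clifford modules}

Let $(W,q)$ be a nondegenerate quadratic space of dimension $2m$. Let $\Sp=\Sp^+\oplus\Sp^-$ be its spin module, so that $\dim\Sp^\pm=2^{m-1}$. Clifford multiplication $\gamma(u)$ by $u\in W$ exchanges $\Sp^+$ and $\Sp^-$, and satisfies $\gamma(u)^2=q(u)$. Write $V=\C^{n+c+1}$, with coordinate ring $S$.

\begin{prop}\label{prop:clifford}
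Let $X\subset\P(V)$ be a smooth complete intersection of quadrics $F_0,\dots,F_{c-1}$. Let $P$ be a vector space of dimension $c$, and let $\beta\colon P\times V\to W$ be a bilinear map. Suppose that
\begin{equation}\label{eq:composition}
q(\beta(p,x))=\sum_{a=0}^{c-1}t_a(p)F_a(x),
\end{equation}
where $t_0,\dots,t_{c-1}$ are quadratic forms on $P$ whose only common zero is $0$. Then the cokernel $\mathcal E$ of
\[
P\otimes\Sp^-\otimes\mathcal O_{\P(V)}(-1)\to\Sp^+\otimes\mathcal O_{\P(V)},\qquad p\otimes\sigma\mapsto\gamma(\beta(p,x))\sigma,
\]
is an Ulrich bundle of rank $2^{m-c-1}$ on $X$.
\end{prop}

\begin{proof}
The ring $B=\C[P]/(t_0,\dots,t_{c-1})$ is an Artinian complete intersection with $\dim B_i=\binom ci$. Regard $\Gamma=\gamma(\beta(p,x))$ as a matrix of bilinear forms. It acts on $B\otimes\Sp\otimes S$, and $\Gamma^2=0$ there by \eqref{eq:composition}. Put $\Sp_i=\Sp^+$ for even $i$, and $\Sp_i=\Sp^-$ for odd $i$. We obtain a linear complex
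\[
L\colon\quad 0\to L_c\xrightarrow{\Gamma}\cdots\xrightarrow{\Gamma}L_1\xrightarrow{\Gamma}L_0\to0,\qquad L_i=B_{c-i}\otimes\Sp_i\otimes S(-i).
\]

We claim that the fiber of $L$ is exact at every $x\in V$ where some $F_a$ is nonzero. Extend $t=\sum_aF_a(x)t_a$ to a basis $t,t'_1,\dots,t'_{c-1}$ of the span of the $t_a$. This basis is a regular sequence. So $t$ is a nonzerodivisor in $B'=\C[P]/(t'_1,\dots,t'_{c-1})$, and $B=B'/(t)$. On $B'\otimes\Sp$ we have $\Gamma(x)^2=t$. If $\Gamma(x)\sigma=t\sigma'$, then $t\sigma=t\,\Gamma(x)\sigma'$, and hence $\sigma=\Gamma(x)\sigma'$. Thus the kernel of $\Gamma(x)$ on $B\otimes\Sp$ equals its image. The fiber of $L$ is a direct summand of this complex, which proves the claim.

It follows that $L$ is exact at every prime not containing $(F_0,\dots,F_{c-1})$. By Lemma \ref{lem:acyclic}, $L$ is a resolution of $H_0(L)$. Since $B$ is Gorenstein, the pairing $B_{c-1}\times B_1\to B_c\simeq\C$ identifies $B_{c-1}$ with $P$. So $L_1\to L_0$ is the map in the statement.

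For $p\in P$ and $\sigma\in\Sp^+$, the element
\[
\gamma(\beta(p,x))^2\sigma=\sum_at_a(p)F_a\,\sigma
\]
lies in the image of $L_1$. The vectors $(t_a(p))_a$ span $\C^c$, so each $F_a$ annihilates $H_0(L)$. Therefore $\mathcal E$ is a sheaf on $X$. It is Ulrich by Proposition \ref{prop:ulrich}(2), and its rank is $2^{m-1}/2^c$.
\end{proof}

\subsection{Ulrich bundles via spinors}

\begin{proof}[Second proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:products}, after renumbering, $X=X_c(\lambda)$ is defined by
\[
F_a=\sum_{b=1}^m\lambda_b^a\,\ell_{b0}\ell_{b1},\qquad m=s+c+1 .
\]
Let $W=\C^{2m}$ with $q=\sum_bu_{b0}u_{b1}$. Let $P$ be the space of polynomials $p(\tau)$ of degree less than $c$. Choose $\mu_b$ with $\mu_b^2=\lambda_b$, and put
\[
\beta(p,x)=\big(\,p(\mu_b)\,\ell_{b0}(x),\ p(-\mu_b)\,\ell_{b1}(x)\,\big)_{1\le b\le m}.
\]
Define the quadratic forms $t_a$ by $p(\tau)p(-\tau)=\sum_{a=0}^{c-1}t_a(p)\tau^{2a}$. They vanish together only at $p=0$, and
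\[
q(\beta(p,x))=\sum_b\Big(\sum_at_a(p)\lambda_b^a\Big)\ell_{b0}(x)\ell_{b1}(x)=\sum_at_a(p)F_a(x).
\]
Proposition \ref{prop:clifford} gives an Ulrich bundle of rank $2^{m-c-1}=2^s$.
\end{proof}

We close with three remarks.

\begin{rmk}
Let $[x]\in X$ and $0\neq p\in P$. Then $\beta(p,x)\neq0$, since otherwise the quadric \eqref{eq:composition} would be singular at a point of the smooth complete intersection $X$. So $U_x=\beta(P,x)$ is an isotropic subspace of $W$ of dimension $c$, and $X$ maps to the orthogonal Grassmannian $\operatorname{OG}(c,W)$. The fiber of $\mathcal E$ at $[x]$ is $\Sp^+/\gamma(U_x)\Sp^-$, which is a half-spin module of $U_x^\perp/U_x$. Each additional quadric raises $\dim W$ by two and $\dim U_x$ by one. Thus $\dim U_x^\perp/U_x=2s+2$ for every $c$.
\end{rmk}

\begin{rmk}
Multiply the $c$ differentials of $L$, treating their entries as elements of the exterior algebra of $V^*$. This gives a square matrix of size $2^{s+c}$ which is linear in the Pl\"ucker coordinates. By \cite[Theorem 0.3]{ES03}, its determinant is the $2^s$-th power of the Chow form of $X_c(\lambda)$, up to a nonzero scalar.
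\end{rmk}

\begin{rmk}
By Kummer's theorem on binomial coefficients, $2^v\le c+s-1$ when $n\geq3$. So Theorem \ref{thm:complexity} gives
\[
\frac{2^s}{c+s-1}\le u(n,c)\le2^s\qquad\text{for all }n\geq3\text{ and }c\geq1 .
\]
We do not know whether $u(n,c)=2^s$ always holds. It holds for $c=2$, but divisibility alone cannot prove it: when $s$ is odd, an intersection of two quadrics of dimension $2s+1$ also has Ulrich bundles of rank $3\cdot2^{s-1}$ \cite[Theorem A]{JLM}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Anghel} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem{BES} M. Bl\"aser, D. Eisenbud, and F.-O. Schreyer, \emph{Ulrich complexity}, Differential Geom. Appl. \textbf{55} (2017), 128--145.

\bibitem{BEH} R.-O. Buchweitz, D. Eisenbud, and J. Herzog, \emph{Cohen--Macaulay modules on quadrics}, Lecture Notes in Math. 1273, Springer, 1987, 58--116.

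\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel, and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987), 165--182.

\bibitem{CH} M. Casanellas and R. Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F. Geiss and F.-O. Schreyer, Internat. J. Math. \textbf{23} (2012), 1250083.

\bibitem{CKL} Y. Cho, Y. Kim, and K.-S. Lee, \emph{Ulrich bundles on intersections of two 4-dimensional quadrics}, Int. Math. Res. Not. IMRN (2021).

\bibitem{DRV} A. Dhillon, B. Ramanathan, and J. Visscher, \emph{A K-theory obstruction to ranks of Ulrich bundles}, arXiv:2612.10140.

\bibitem{ES03} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{ES22} D. Eisenbud and F.-O. Schreyer, \emph{Hyperelliptic curves and Ulrich sheaves on the complete intersection of two quadrics}, arXiv:2212.07227.

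\bibitem{HUB} J. Herzog, B. Ulrich, and J. Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{JLM} J. Jung, K.-S. Lee, and H.-B. Moon, \emph{Ulrich bundles on intersections of two quadrics}, arXiv:2609.09596.

\bibitem{LR} A. F. Lopez and D. Raychaudhury, \emph{Ulrich subvarieties and the non-existence of low rank Ulrich bundles on complete intersections}, Trans. Amer. Math. Soc. \textbf{379} (2026), 5809--5846.

\bibitem{LT} A. F. Lopez and Y. Takahashi, \emph{A lower bound on the Ulrich complexity of some complete intersections}, arXiv:2612.13195.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem{Reid} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

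\bibitem{Terasoma} T. Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and the quadric case}, Japan. J. Math. \textbf{14} (1988), 309--384.

\end{thebibliography}

\end{document}
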